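\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\EMD}{\mathsf{EMD}}
\newcommand{\MaxCSP}{\mathsf{MaxCSP}}
\newcommand{\E}{\mathop{\mathbb{E}}}
\renewcommand{\Pr}{\mathop{\mathbf{Pr}}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\dH}{d_{\mathrm H}}

\title{A Short Proof of Sensitivity Lower Bounds via Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The sensitivity of an algorithm measures the effect of a single input change on its output.
Yoshida and Zhang proved that every linear locally testable code (LTC) gives a sensitivity lower bound for approximating the constraint satisfaction problem defined by its tester.
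We prove their theorem, with the same constants, by one coupling and a union bound.

The proof asks so little of the code that their main application no longer needs an LTC.
We obtain the $\Omega(n)$ sensitivity lower bound for satisfiable Max E3LIN2 from a random matrix with at most five ones per column, in place of the $c^3$-LTCs used previously.
Both proofs are self-contained.
\end{abstract}

\section{Introduction}\label{sec:intro}

An algorithm has low \emph{sensitivity} if deleting one element of its input moves its output only a short Hamming distance.
When the algorithm is randomized, the movement is measured by the earth mover's distance (EMD) between the two output distributions~\cite{VY23}.

The first lower bounds for approximation algorithms are due to Fleming and Yoshida~\cite{FY26}, who used probabilistically checkable proofs to obtain polynomial bounds for constraint satisfaction problems (CSPs).
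Yoshida and Zhang~\cite{YZ26} then proved a general theorem that derives such bounds from locally testable codes (LTCs), and deduced an optimal, linear bound for satisfiable Max E3LIN2.
Their argument has two substantial components:
\begin{itemize}
\item The general theorem is proved by minimizing a total-variation functional over a convex set of families of distributions, symmetrizing the minimizer over coordinate and alphabet permutations, and converting the result into a bound on EMD.
\item The linear bound uses $c^3$-LTCs, that is, LTCs with constant rate, distance, and query complexity. Their existence is a deep theorem~\cite{DELLM22,PK22}.
\end{itemize}
We show that both components can be removed.

\subsection{Our Contributions}

\paragraph{A Short Proof of the General Theorem.}
Fixing the message coordinates of an LTC $C$ turns its tests into a satisfiable CSP instance on the other coordinates.
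The problem $\MaxCSP(C)$ is to satisfy as many of these constraints as possible (Definition~\ref{def:csp}).
Our main result is a new proof of the following theorem.

\begin{theorem}[{\cite[Theorem 1.1]{YZ26}}]\label{thm:main}
Suppose that $C\subseteq\F_p^n$ is a linear LTC with rate $r$, relative distance $\delta$, detection probability $\kappa$, and variable degree $\theta$.
For every $\varepsilon>0$ and every $(1-\varepsilon)$-approximation algorithm for $\MaxCSP(C)$, there is a satisfiable instance on which the sensitivity of the algorithm is at least
\[
\frac{n}{2\theta}\left(\delta\left(1-\frac{p}{p-1}\frac{\varepsilon}{r\kappa}\right)-\frac{2\varepsilon}{\kappa}\right)-\frac{1}{2\theta}.
\]
\end{theorem}

The whole proof is in Section~\ref{sec:ltc}.
It also gives the averaged bound over neighboring messages~\cite[Lemma 3.7]{YZ26}, on which the Boolean-function applications in that paper rest.

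\paragraph{Max E3LIN2 without Local Testability.}
A Max E3LIN2 instance consists of equations over $\F_2$, each on three distinct variables.
Section~\ref{sec:expander} gives an elementary proof of~\cite[Theorem 1.2]{YZ26}, in a form that also covers the deletion of a random equation.

\begin{theorem}\label{thm:lin}
Let $\varepsilon=10^{-7}$, and let $\A$ be a $(1-\varepsilon)$-approximation algorithm for satisfiable Max E3LIN2.
For every sufficiently large $n$, there is a satisfiable instance with at most $n$ variables, each occurring in at most six equations, on which $\A$ has average sensitivity $\Omega(n)$, and hence sensitivity $\Omega(n)$.
\end{theorem}

\subsection{Proof Overview}

\paragraph{Neighboring messages are rounded to different codewords.}
Take a random message $m$ and change a random coordinate $i$ to get $m'$.
Couple the algorithm's two outputs optimally, prepend the two messages, and round the resulting words to their nearest codewords.
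Local testability says that rounding changes few coordinates on average.
Each word, viewed alone, is independent of $i$, so rounding rarely changes its $i$th coordinate.
Since the two words differ there, the two codewords usually differ too.
Distinct codewords are far apart, and therefore so are the outputs.

\paragraph{Any separated set can serve as the code.}
This argument needs only a well-separated set that is close to every word violating few tests.
The points of the set do not have to pass the tests themselves.
For an expanding system of parity checks, we find such a set greedily, giving priority to words that violate fewer checks.

\subsection{Related Work and Discussion}

\paragraph{Sensitivity Lower Bounds.}
The plan of our proof comes from Yoshida and Zhang~\cite{YZ26}: fix the message, decode to a nearest codeword, average over neighboring messages, and inspect the changed coordinate.
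They symmetrize in order to make every coordinate equally reliable.
We leave the coordinate random and work inside the optimal coupling, which makes the convexity, symmetrization, and total-variation steps unnecessary.
Passing from replacements of constraints to deletions by the triangle inequality is taken from~\cite{FY26,YZ26}.

Wang and Yoshida~\cite{WY26} use a binary form of the neighboring-message bound in their stability dichotomies for Boolean CSPs.
They also obtain linear lower bounds on average sensitivity for parity constraints, again from $c^3$-LTCs.
Thus what is new in Theorem~\ref{thm:lin} is its proof: the earlier proofs of a linear bound that we know of all use these codes.

\paragraph{Clustering of Approximate Codewords.}
Expansion does not imply local testability~\cite{BHR05}, but it does force the words that violate few checks to lie in small, distant clusters.
Anshu and Breuckmann~\cite{AB22} and Anshu, Breuckmann, and Nirkhe~\cite{ABN23} used this fact as a substitute for local testability in quantum circuit lower bounds.
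We borrow that idea.
Lemma~\ref{lem:net} is a version of it that treats all numbers of violated checks at once, by running Gilbert's greedy code construction~\cite{Gil52} in a suitable order.
The expansion of random sparse matrices is classical~\cite{Gal62,SS96}, and we include a proof for completeness.

\section{Preliminaries}\label{sec:prelim}

We write $[n]=\{1,\dots,n\}$, and $\dH$ for the unnormalized Hamming distance.
The distance from a word $w$ to a nonempty set $N$ is $\dH(w,N)=\min_{c\in N}\dH(w,c)$, and the Hamming weight of a vector $w$ is $|w|$.
The notation $\E_{m\sim m'}$ denotes the average over ordered pairs of words in $\Sigma^k$ that differ in exactly one coordinate.

\subsection{Sensitivity}

For random words $X$ and $Y$ of equal length, $\EMD(X,Y)$ is the minimum of $\E[\dH(X,Y)]$ over all couplings of their distributions.
It satisfies the triangle inequality, and it does not increase when both words are restricted to the same subset of coordinates.

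A CSP instance $\I$ is a set of variables together with a list of constraints.
Deleting a constraint $e$ gives an instance $\I-e$ on the same variables.
The \emph{sensitivity} of an algorithm $\A$ on $\I$ is the maximum of $\EMD(\A(\I),\A(\I-e))$ over the constraints $e$ of $\I$, and the \emph{average sensitivity} is the mean of the same quantity.
Approximation guarantees are in expectation: on a satisfiable instance, a $(1-\varepsilon)$-approximation algorithm violates an expected fraction at most $\varepsilon$ of the constraints.

\subsection{Locally Testable Codes}

A \emph{linear code} is a subspace $C\subseteq\F_p^n$ of dimension $k\ge1$.
Its \emph{rate} is $r=k/n$, and it has \emph{relative distance} $\delta$ if distinct codewords are at distance at least $\delta n$.

\begin{definition}\label{def:ltc}
The code $C$ is an \emph{LTC} with \emph{detection probability} $\kappa>0$ and \emph{variable degree} $\theta$ if it is equipped with a list of tests, each a predicate on some of the coordinates, such that
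\begin{itemize}
\itemsep=0pt
\item every codeword passes every test;
\item every word $w$ fails at least a $\kappa\,\dH(w,C)/n$ fraction of the tests; and
\item every coordinate is read by at most $\theta$ tests.
\end{itemize}
\end{definition}

The number of coordinates read by a test plays no role below.
If a code has dimension at least $k$, then its generator matrix has $k$ linearly independent columns.
We always order the coordinates so that these come first.
Then every \emph{message} $m\in\F_p^k$ is a prefix of a codeword.

\section{Sensitivity Lower Bounds via LTCs}\label{sec:ltc}

This section proves Theorem~\ref{thm:main}.
We define the instances in Section~\ref{sec:csp}, bound the distance between outputs for neighboring messages in Section~\ref{sec:gap}, and pass to single deletions in Section~\ref{sec:worst}.

\subsection{The Induced CSP}\label{sec:csp}

\begin{definition}[\cite{YZ26}]\label{def:csp}
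For a message $m\in\F_p^k$, the instance $\I_C(m)$ has variables $x=(x_{k+1},\dots,x_n)$ and one constraint for each test, requiring that the word $(m,x)$ pass it.
An algorithm for $\MaxCSP(C)$ takes as input one of these instances, possibly with some constraints deleted.
\end{definition}

All these inputs are satisfiable, because $m$ extends to a codeword.

\subsection{Earth Mover's Distance for Neighboring Messages}\label{sec:gap}

\begin{lemma}\label{lem:key}
Let $\Sigma$ be an alphabet of size $p\ge2$, let $1\le k\le n$, and let $N\subseteq\Sigma^n$ be a nonempty set whose distinct points are at distance at least $D\ge0$.
For each $m\in\Sigma^k$, let $X_m$ be a random word in $\Sigma^{n-k}$ with $\E[\dH((m,X_m),N)]\le\rho$.
Then
\[
\E_{m\sim m'}\bigl[\EMD(X_m,X_{m'})\bigr]\ \ge\ D\left(1-\frac{p}{p-1}\frac{\rho}{k}\right)-2\rho-1.
\]
\end{lemma}

\begin{proof}
Choose $m\sim m'$ uniformly, and let $i$ be the coordinate where they differ.
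Given this pair, draw $(x,x')$ from an optimal coupling of $X_m$ and $X_{m'}$.
Let $c$ and $c'$ be the points of $N$ nearest to $w=(m,x)$ and $w'=(m',x')$, with ties broken by a fixed order.

Given $(m,m')$, the law of $w$ depends only on $m$, and the law of $w'$ depends only on $m'$.
Hence $i$ is uniform on $[k]$ conditioned on $w$, and also conditioned on $w'$.
This gives
\[
\Pr[c_i\ne m_i]\le\frac{\E[\dH(w,c)]}{k}\le\frac{\rho}{k}
\qquad\text{and likewise}\qquad
\Pr[c'_i\ne m'_i]\le\frac{\rho}{k}.
\]
For the same reason, conditioned on $(w',i)$, the symbol $m_i$ is uniform among the $p-1$ symbols other than $m'_i$.
If $c=c'$, then $c_i\ne m_i$ or $c'_i=m_i$, so
\[
\Pr[c=c']\le\Pr[c_i\ne m_i]+\frac{\Pr[c'_i\ne m'_i]}{p-1}\le\frac{p}{p-1}\frac{\rho}{k}.
\]
The lemma now follows from the triangle inequality:
\[
D\Pr[c\ne c']\le\E\bigl[\dH(c,w)+\dH(w,w')+\dH(w',c')\bigr]
\le 2\rho+1+\E_{m\sim m'}\bigl[\EMD(X_m,X_{m'})\bigr].\qedhere
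\]
\end{proof}

\subsection{From Messages to Single Deletions}\label{sec:worst}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\A$ be the algorithm, let $s$ be its largest sensitivity on the inputs of Definition~\ref{def:csp}, and put $X_m=\A(\I_C(m))$.
The word $(m,X_m)$ fails an expected fraction at most $\varepsilon$ of the tests, so $\E[\dH((m,X_m),C)]\le\varepsilon n/\kappa$.

If $m$ and $m'$ differ only at $i$, then $\I_C(m)$ and $\I_C(m')$ become identical once we delete from each the at most $\theta$ constraints whose tests read $i$.
Deleting them one at a time gives $\EMD(X_m,X_{m'})\le2\theta s$.
Lemma~\ref{lem:key}, with $N=C$, $D=\delta n$, $\rho=\varepsilon n/\kappa$, and $k=rn$, now yields
\[
2\theta s\ \ge\ \E_{m\sim m'}\bigl[\EMD(X_m,X_{m'})\bigr]\ \ge\ n\left(\delta\left(1-\frac{p}{p-1}\frac{\varepsilon}{r\kappa}\right)-\frac{2\varepsilon}{\kappa}\right)-1.\qedhere
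\]
\end{proof}

\begin{remark}
Linearity was used only to make every message a prefix of a codeword.
The proof therefore applies unchanged to any systematic LTC over an alphabet of size $p$.
\end{remark}

\section{Sensitivity Lower Bounds from Expanders}\label{sec:expander}

This section proves Theorem~\ref{thm:lin}.
We first construct parity checks and a separated set $N$ to use in Lemma~\ref{lem:key}, and then rewrite the checks as equations on three variables.
Throughout, $\alpha=10^{-4}$.

\subsection{Expanding Checks and a Greedy Code}

\begin{lemma}\label{lem:expander}
For every $k\ge1$, there is a matrix $H\in\F_2^{k\times2k}$ with at most five ones per column such that $|Hz|\ge|z|$ whenever $|z|\le\alpha k$.
\end{lemma}

\begin{proof}
Let each column be a sum of five uniformly random standard basis vectors, with all choices independent.
For a fixed $z$ of weight $t\ge1$, the vector $Hz$ is a sum of $5t$ such vectors.
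Add them one at a time.
Each step changes the weight by $\pm1$, and whatever happened before, it lowers the weight with probability at most $5t/k$.
To end below weight $t$, at least $2t$ steps must lower the weight.
Hence the probability that some $z$ of weight $t\le\alpha k$ has $|Hz|<t$ is at most
\[
\binom{2k}{t}\,2^{5t}\left(\frac{5t}{k}\right)^{2t}\le\left(\frac{1600\,\mathrm{e}\,t}{k}\right)^{t}<2^{-t},
\]
where we used $\binom{2k}{t}\le(2\mathrm{e}k/t)^t$.
These probabilities sum to less than $1$.
\end{proof}

\begin{lemma}\label{lem:net}
For $H$ as in Lemma~\ref{lem:expander}, there is a set $N\subseteq\F_2^{2k}$ whose distinct points are at distance more than $\alpha k$, such that $\dH(w,N)\le2|Hw|$ for every $w\in\F_2^{2k}$.
\end{lemma}

\begin{proof}
Go through all words $w$ in nondecreasing order of $|Hw|$, and add $w$ to $N$ unless it is within distance $\alpha k$ of a word already added.
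The resulting set is separated as required.
If $w\notin N$, then some $c\in N$ has $|w+c|\le\alpha k$ and $|Hc|\le|Hw|$.
By expansion, $|w+c|\le|H(w+c)|\le2|Hw|$.
\end{proof}

\subsection{Max E3LIN2}

\begin{proof}[Proof of Theorem~\ref{thm:lin}]
Let $k=\lfloor n/19\rfloor$, and take $H$ and $N$ from Lemmas~\ref{lem:expander} and~\ref{lem:net}.
The kernel of $H$ has dimension at least $k$.
So, after ordering the coordinates as in Section~\ref{sec:prelim}, the system
\begin{equation}\label{eq:system}
Hw=0,\qquad w_i=m_i\quad(i\in[k])
\end{equation}
in the unknown $w\in\F_2^{2k}$ is satisfiable for every $m\in\F_2^k$.
We discard the equations given by zero rows of $H$.

\smallskip
\textit{Step 1: Reduce to three variables per equation.}
We use a version of the standard chain gadget.
Replace each equation $z_1+\dots+z_q=b$ of~\eqref{eq:system} by
\[
y_{j-1}+z_j+y_j=0\quad(j\in[q]),\qquad y_0+u+v=0,\qquad y_q+u+v=b,
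\]
where $y_0,\dots,y_q,u,v$ are fresh variables.
These equations sum to the original one, so violating the original forces a violation in its gadget.
Conversely, a solution of the original extends to the gadget by $y_0=u=v=0$ and $y_j=z_1+\dots+z_j$.

The resulting instance $\J(m)$ is therefore satisfiable.
System~\eqref{eq:system} has at most $2k$ equations, with at most $11k$ variable occurrences in total.
Thus $\J(m)$ has at most $15k$ equations and at most $19k\le n$ variables, each occurring at most six times.
The bit $m_i$ enters only one equation, which we call $e_i$.

\smallskip
\textit{Step 2: Apply Lemma~\ref{lem:key}.}
Let $w$ be the restriction of $\A(\J(m))$ to the variables of~\eqref{eq:system}, and let $X_m$ consist of the last $k$ bits of $w$.
The number of equations of~\eqref{eq:system} violated by $w$ is $V=|Hw|+\dH(w|_{[k]},m)$, and Step~1 gives $\E[V]\le15\varepsilon k$.
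Changing one bit affects at most five rows of $H$, so $|H(m,X_m)|\le5V$.
By Lemma~\ref{lem:net},
\[
\E\bigl[\dH((m,X_m),N)\bigr]\le\rho:=150\varepsilon k=0.15\,\alpha k.
\]
Lemma~\ref{lem:key}, with block length $2k$, $p=2$, and $D=\alpha k$, shows that for large $k$,
\begin{equation}\label{eq:avg}
\E_{m\sim m'}\bigl[\EMD(\A(\J(m)),\A(\J(m')))\bigr]
\ge\E_{m\sim m'}\bigl[\EMD(X_m,X_{m'})\bigr]
\ge\alpha k-3\rho-1\ge\frac{\alpha k}{2}.
\end{equation}

\smallskip
\textit{Step 3: Delete one equation.}
If $m$ and $m'$ differ only at $i$, then $\J(m)-e_i=\J(m')-e_i$.
The triangle inequality and the symmetry between $m$ and $m'$ turn~\eqref{eq:avg} into
\[
\E_{m\in\F_2^k}\ \E_{i\in[k]}\bigl[\EMD(\A(\J(m)),\A(\J(m)-e_i))\bigr]\ge\frac{\alpha k}{4}.
\]
Fix $m$ for which the inner average is at least $\alpha k/4$.
The equations $e_1,\dots,e_k$ make up at least a $1/15$ fraction of $\J(m)$, so the average sensitivity of $\A$ on $\J(m)$ is at least $\alpha k/60=\Omega(n)$.
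\end{proof}

\begin{remark}
The set $N$ appears only in the analysis, and the instances are built from $H$ by Gaussian elimination and the gadget above.
For an explicit family, one can take $H$ to be the bipartite adjacency matrix of a constant-degree lossless expander~\cite{CRVW02}.
Only the constants change.
\end{remark}

\end{document}
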